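\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\catB}{\operatorname{cat}^{*}_{\mathrm{B}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Topological Complexity of $S^3/Q_8$ by a change of open cover]
{Topological Complexity of $S^3/Q_8$ \\ by a change of open cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{topological complexity, space form, quaternion group, centraliser}
\subjclass[2020]{Primary: 55M30; Secondary: 55R70}

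\begin{document}

\begin{abstract}
Iwase and Miyata proved, with the help of a computer, that $S^3/Q_8$ has
topological complexity $6$. Minowa extended this to $S^3/Q_{8m}$ by a spectral
sequence argument. We give an elementary proof of both results. A partition of
unity converts six local motion planners into six open sets, each of which kills
a cohomology class of degree one, while Poincar\'e duality shows that the product
of these classes is non-zero.
\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity \cite{F} counts the continuous rules needed to
plan motions in a path-connected space $X$. We use its reduced form. Let
$\varpi : X^{[0,1]} \to X \times X$ send a path to its initial and terminal
points. Then $\tc(X) \le n$ means that $X \times X$ is a union of $n+1$ open
sets over each of which $\varpi$ has a continuous section.

For a connected closed manifold $X$, two general estimates are given in \cite{F}.
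The first is
\begin{equation}\label{eq:upper}
\tc(X) \le 2\dim X.
\end{equation}
The second says that $\tc(X) \ge n$ if some product of $n$ zero-divisors is
non-zero, where a zero-divisor is a cohomology class of $X \times X$ which
vanishes on the diagonal. For the quotient of $S^3$ by the quaternion group
$Q_8$, these estimates, with coefficients in $\F$, give
$5 \le \tc(S^3/Q_8) \le 6$.

The value $6$ is due to Iwase and Miyata \cite{IM}; see also Miyata \cite{Miy}.
They use the fibrewise L-S theory of Iwase and Sakai \cite{IS} to reduce the
problem to $5537$ linear equations in $3192$ unknowns, which they solve by
computer. Minowa \cite{Min} later proved $\tc(S^3/Q_{8m}) = 6$ for all $m \ge 1$
by hand. He makes the spectral sequence of Farber and Mescher \cite{FM} natural
in the group, and then follows certain classes of degree three through it.

In this paper we argue directly with open covers. We show that, under a condition
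on centralisers in $\pi_1(X)$, one factor in the second estimate need not be a
zero-divisor. No resolution, spectral sequence or theory of weights is used, and
we do not need a presentation of the cohomology ring.

The closest earlier work is \cite{Min}. It already uses the centralisers in
$Q_{8m}$, as well as products of zero-divisors with a class from one factor of
$X \times X$. The relevance of centralisers, and the equivariant description of
local sections of $\varpi$, are known from \cite{FM,FGLO}. Real functions with a
sign symmetry were obtained from motion planners on projective spaces by Farber,
Tabachnikov and Yuzvinsky \cite{FTY}. What we add is the change of cover in
\S\ref{sect:lem} and a choice of classes to which it applies.

In \S\ref{sect:results} we deduce the theorem from one proposition and one
lemma, which are proved in \S\ref{sect:prop} and \S\ref{sect:lem}. Throughout,
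cohomology is singular cohomology with coefficients in $\F$.

\section{Results}\label{sect:results}

The theorem of \cite{IM} is also stated in fibrewise terms, so we begin with
that formulation.

\begin{definition}[\cite{IS}]
Let $d(X)$ be the fibrewise space $\pr_1 : X \times X \to X$, pointed by the
diagonal $\Delta$. Its fibrewise unpointed L-S category $\catB(d(X))$ is at most
$n$ if $X \times X$ is a union of $n+1$ open sets whose inclusions are homotopic
over $X$ to the restrictions of $\Delta \circ \pr_1$.
\end{definition}

Such a homotopy on $U$ has the form $(p,q,t) \mapsto (p,s(p,q)(1-t))$ for a
section $s$ of $\varpi$ over $U$, and every section gives such a homotopy. Hence,
as observed in \cite{IS},
\begin{equation}\label{eq:fibrewise}
\catB(d(X)) = \tc(X).
\end{equation}

\begin{notation}
Let $X$ be a connected manifold, and let $G \cong \pi_1(X)$ be the group of deck
transformations of its universal cover $\widetilde X$. We identify $H^1(X)$ with
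$\Hom(G,\F)$: if a loop lifts to a path from $p$ to $ap$, where $a \in G$, then
the class $u$ takes the value $u(a)$ on this loop. We put
\[
\bar u = u \otimes 1 + 1 \otimes u \in H^1(X \times X),
\]
and we write $C(a)$ for the centraliser of $a$ in $G$.
\end{notation}

Our lower bound is the following.

\begin{lem}\label{lem:main}
Let $X$ be a connected manifold with fundamental group $G$, and let
$u_0,u_1,\dots,u_n \in H^1(X)$, $n \ge 1$, satisfy the condition
\begin{itemize}
\item[(C)] for each $a \in G$ with $u_0(a)=1$, at least one of $u_1,\dots,u_n$
vanishes on $C(a)$.
\end{itemize}
If $(u_0 \otimes 1)\,\bar u_1 \cdots \bar u_n \ne 0$, then $\tc(X) \ge n+1$.
\end{lem}

Now fix $m \ge 1$. Let $Q = Q_{8m}$ be the group of unit quaternions generated
by $\xi = e^{\pi i/(2m)}$ and $j$, and let $M = S^3/Q$. For $m=1$ we have
$Q = \{\pm1,\pm i,\pm j,\pm k\}$. The relations $j\xi j^{-1} = \xi^{-1}$ and
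$j^2 = \xi^{2m} = -1$ show that the commutator subgroup of $Q$ is
$\langle \xi^2 \rangle$, that it contains $-1$, and that the abelianisation is
$(\Z/2)^2$. Let $x,y$ be a basis of $H^1(M) = \Hom(Q,\F)$, and let $z$ be the
non-zero element of $H^3(M)$.

\begin{prop}\label{prop:main}
There is a class $u \in H^1(M)$ such that
$(u \otimes 1)\,\bar x^2\,\bar y^2\,(\bar x + \bar y) = z \otimes z$.
\end{prop}

These two statements give the main theorem of \cite{IM}, which is the case
$m=1$ below, together with its extension in \cite{Min}.

\begin{thm}\label{thm:main}
$\tc(M) = \catB(d(M)) = 6$.
\end{thm}

\begin{proof}
By \eqref{eq:upper} and \eqref{eq:fibrewise}, we need only prove $\tc(M) \ge 6$.
We apply Lemma \ref{lem:main} to
\[
(u_0,u_1,\dots,u_5) = (u,\ x,\ x,\ y,\ y,\ x+y),
\]
for which the required product is non-zero by Proposition \ref{prop:main}. To
check (C), let $u(a)=1$. Then $a \ne \pm1$, since $\pm 1$ lie in the commutator
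subgroup. The unit quaternions commuting with $a$ thus form a circle group, and
its finite subgroup $C(a)$ is cyclic. The three homomorphisms $x$, $y$ and $x+y$
cannot all take the value $1$ on a generator of $C(a)$, so one of them vanishes
on $C(a)$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sect:prop}

We use two textbook facts. The square of a class of degree one is its image under
the Bockstein homomorphism of $0 \to \Z/2 \to \Z/4 \to \Z/2 \to 0$
\cite[\S 4.L]{H}. By Poincar\'e duality, the cup product
$H^1(M) \times H^2(M) \to H^3(M)$ is a perfect pairing
\cite[Proposition 3.38]{H}.

If $v \in H^1(M)$ and $v^2=0$, then $v : Q \to \Z/2$ lifts to a homomorphism
$Q \to \Z/4$. The lift takes values in $\{0,2\}$, because the abelianisation of
$Q$ has exponent $2$, and so $v=0$. As squaring is additive, $x^2$ and $y^2$ are
linearly independent. By duality they form a basis of $H^2(M)$.

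Since $x+y \ne 0$, at least one of $x^2(x+y)$ and $y^2(x+y)$ is therefore equal
to $z$. The proposition is symmetric in $x$ and $y$, so we may assume that
$y^2(x+y)=z$. By duality again, there is a class $u \in H^1(M)$ with $ux^2 = z$
and $uy^2=0$. Using $H^4(M)=0$, we find
\[
(u \otimes 1)\,\bar x^2\,\bar y^2
= (u \otimes 1)(x^2 \otimes y^2 + y^2 \otimes x^2)
= z \otimes y^2.
\]
Multiplication by $\bar x + \bar y$ gives $z \otimes y^2(x+y) = z \otimes z$.
\qed

\section{Proof of Lemma \ref{lem:main}}\label{sect:lem}

Suppose that $\tc(X) \le n$. Take an open cover $U_0,\dots,U_n$ of $X \times X$
with a section $s_i$ of $\varpi$ over each $U_i$. We shall construct a second
open cover $W_0,\dots,W_n$ such that
\begin{equation}\label{eq:goal}
(u_0 \otimes 1)|_{W_0} = 0, \qquad \bar u_k|_{W_k} = 0 \quad (1 \le k \le n).
\end{equation}
This suffices, by the classical cup-length argument. Indeed, the $n+1$ classes
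then come from the groups $H^1(X \times X,W_i)$, so their product comes from
$H^{n+1}(X \times X,\bigcup_i W_i) = 0$, contrary to the hypothesis.

\medskip
\noindent\textbf{The sections on the universal cover.}
Let $\widetilde U_i \subset \widetilde X \times \widetilde X$ be the preimage of
$U_i$. For $(p,q) \in \widetilde U_i$, take the path which $s_i$ assigns to the
image of $(p,q)$, and lift it to a path starting at $p$. The lift ends at
$g_i(p,q)\,q$ for a unique element $g_i(p,q) \in G$. By homotopy lifting this
end point is continuous in $(p,q)$, so $g_i : \widetilde U_i \to G$ is locally
constant. The lift starting at $ap$ ends at $a\,g_i(p,q)\,q$, and hence
\[
g_i(ap,bq) = a\,g_i(p,q)\,b^{-1} \qquad (a,b \in G).
\]

Choose a partition of unity $t_0,\dots,t_n$ on $X \times X$ with the support of
$t_i$ contained in $U_i$, and pull it back to
$\widetilde X \times \widetilde X$. For $1 \le k \le n$ define
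\begin{align*}
f_k &= (-1)^{u_k(g_0)}\,t_0 + (-1)^{u_k(g_k)}\,t_k
 \ :\ \widetilde X \times \widetilde X \to \mathbb{R},\\
h_k &= g_k\,g_0^{-1} \ :\ \widetilde U_0 \cap \widetilde U_k \to G,
\end{align*}
where the summand containing $t_i$ is taken to be zero outside
$\widetilde U_i$. Then $f_k$ is continuous, $h_k$ is locally constant, and
\begin{equation}\label{eq:symmetry}
f_k(ap,bq) = (-1)^{u_k(a)+u_k(b)} f_k(p,q), \qquad
h_k(ap,bq) = a\,h_k(p,q)\,a^{-1}.
\end{equation}

\medskip
\noindent\textbf{The new cover.}
Put
\begin{align*}
\widetilde W_0 &= \{\, w \in \widetilde U_0 \cap \dots \cap \widetilde U_n
   \mid u_k(h_k(w)) = 1 \text{ for } k=1,\dots,n \,\},\\
\widetilde W_k &= \{\, w \in \widetilde X \times \widetilde X
   \mid f_k(w) \ne 0 \,\} \qquad (1 \le k \le n).
\end{align*}
These sets are open, and they are $G \times G$-invariant by
\eqref{eq:symmetry}. So they are the preimages of open sets $W_0,\dots,W_n$ in
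$X \times X$.

To see that they form a cover, suppose that $f_1(w) = \dots = f_n(w) = 0$. The
two summands of each $f_k(w)$ have the same absolute value, so
$t_0(w) = t_1(w) = \dots = t_n(w) = 1/(n+1)$. In particular $w$ lies in every
$\widetilde U_i$. The two summands also have opposite signs, which says that
$u_k(h_k(w))=1$. Thus $w \in \widetilde W_0$.

\medskip
\noindent\textbf{Verification of \eqref{eq:goal}.}
A class of degree one is zero if it vanishes on every loop. A loop in $W_i$
lifts to a path in $\widetilde W_i$ from some point $(p,q)$ to $(ap,bq)$, with
$a,b \in G$. On this loop $\bar u_k$ takes the value $u_k(a)+u_k(b)$, and
$u_0 \otimes 1$ takes the value $u_0(a)$.

If $i=k \ge 1$, then $f_k$ keeps its sign along the path. By
\eqref{eq:symmetry} we get $u_k(a)+u_k(b)=0$.

If $i=0$, then every $h_k$ is constant along the path. By \eqref{eq:symmetry}
we get $h_k(p,q) \in C(a)$ for every $k$. Since $u_k(h_k(p,q))=1$, none of
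$u_1,\dots,u_n$ vanishes on $C(a)$, and (C) gives $u_0(a)=0$.

This proves \eqref{eq:goal}, and with it Lemma \ref{lem:main} and Theorem
\ref{thm:main}. \qed

\begin{remark}
Lemma \ref{lem:main} also yields $\tc(K)=4$ for the Klein bottle $K$, a theorem
of Cohen and Vandembroucq \cite{CV} which was reproved by fibrewise methods in
\cite{IST}. Write $\pi_1(K) = \langle c,d \mid c^2d^2 \rangle$, and let
$x,y \in H^1(K)$ be dual to $c,d$. Then $xy=0$ and $x^2=y^2 \ne 0$, so that
\[
(x \otimes 1)\,\bar x\,\bar y\,(\bar x + \bar y) = x^2 \otimes x^2 \ne 0.
\]
Both $x$ and $y$ factor through the infinite dihedral group
$\langle c,d \mid c^2,d^2 \rangle$, in which every non-trivial element has a
cyclic centraliser. If $x(a)=1$, the image of $C(a)$ in this group is therefore
cyclic, and one of $x$, $y$, $x+y$ vanishes on $C(a)$. Thus
$(u_0,\dots,u_3) = (x,x,y,x+y)$ satisfies (C), and $\tc(K)=4$ by Lemma
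\ref{lem:main} and \eqref{eq:upper}.
\end{remark}

\end{document}
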